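# Bishop discs and Levi-flat envelopes of CR-submanifolds of almost complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an almost complex version of the Trépreau–Tumanov theorem in arbitrary codimension. Bishop discs attached to a generic submanifold fill a wedge whose dimension is governed by Levi-flat CR manifolds. The resulting criterion is necessary and sufficient for smooth hypersurfaces and, in every codimension, for real analytic data.

**Résumé.** Nous démontrons une version presque complexe du théorème de Trépreau–Tumanov en codimension quelconque.

**Mots-clés :** disque de Bishop, structure presque complexe, variété Levi-plate, revêtement ramifié.

## 1. Introduction

Holomorphic discs attached to a minimal generic submanifold of $\mathbb C^n$ fill an open wedge. This theorem of Tumanov [Tu], preceded by Trépreau's work [Tr] on hypersurfaces, underlies the local extension theory of CR functions. In this paper we determine what replaces minimality when the complex structure is not integrable.

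Kruzhilin and Sukhov [KS] considered a generic submanifold $E$ of an almost complex manifold. They proved that if the Levi form of $E$ is non-zero at $p$, then Bishop discs fill a manifold of dimension $\dim E+1$ with boundary $E$ near $p$. They also proved that a Levi-flat hypersurface contains all its small Bishop discs. By an example of Ivashkovich and Rosay [IR], such a hypersurface can be minimal.

The strongest later results known to us are due to Sukhov and Tumanov [ST1, ST2]. In [ST2] they fill a one-sided neighborhood of a point $p$ of a hypersurface under two assumptions: the hypersurface contains no complex hypersurface through $p$, and the zero set of its Levi form has empty interior. They raise the problem of weakening the second assumption. In any codimension, they show that if all discs through $p$ close to a given small embedded one are tangent to $E$ at $p$, then the Levi form vanishes along the boundary of that disc. They also explain why the defect of a disc, the main tool of [Tu], is unavailable for almost complex structures.

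In Section 2 we introduce *Levi-flat envelopes* of $E$ at $p$. An envelope of order $d$ is a Levi-flat CR manifold through $p$ that leaves $E$ in $d$ directions and has CR dimension $\operatorname{CRdim}E+d$. We then prove estimates for the linearized Bishop equation that require only the image of the disc to be small, and use them to parametrize Bishop discs.

In Section 3 we show that an envelope of order $d$ prevents small discs from filling a wedge of dimension greater than $\dim E+d$ (Theorem 3.1).

Section 4 contains the main result (Theorem 4.1). With no assumption on $E$, there is an integer $d$ such that Bishop discs fill a wedge of dimension $\dim E+d$ and $E$ has an envelope of order $d$ which is Levi flat at least in a sector. This has the following consequences.

- For real analytic $E$ and $J$, it gives the exact dimension of the largest wedge filled by small discs, at every point and in every codimension.
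- For smooth $E$ and $J$, it replaces the hypothesis of [KS] by a necessary and sufficient condition. For hypersurfaces this solves the problem raised in [ST2].
- For smooth $E$ and $J$, it gives a sufficient condition for filling an open wedge. For integrable $J$ this condition follows from minimality, so the filling theorem of [Tu] is a special case.

The use of evaluation maps of maximal rank comes from [Tu]; see also [BRT], and [Ta] for evaluation at interior points. In the integrable case one compares different evaluation maps by multiplying solutions of the linearized problem by holomorphic functions. This is impossible here. Instead we pass from a disc $f$ to its branched covers $f(\zeta^N)$ and show that such a multiplication becomes possible as $N\to\infty$.

For smooth non-analytic data in codimension at least two, our lower bound for the dimension of the wedge uses sectorial envelopes and our upper bound uses full ones. We do not claim that these two bounds always agree.

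## 2. Estimates and local parametrization of Bishop discs

### 2.1. Levi form, wedges and envelopes

Throughout, $(M,J)$ is a $C^\infty$ almost complex manifold of complex dimension $n$. The submanifold $E=\{r=0\}$ is smooth, has codimension $m$, and is generic, that is, $TE+JTE=TM$ along $E$. We fix $p\in E$. A *Bishop disc* is a continuous map $f:\overline{\mathbb D}\to M$ that is $J$-holomorphic in the unit disc $\mathbb D$ and satisfies $f(b\mathbb D)\subset E$. The variable in $\mathbb D$ is $\zeta=\xi+i\eta$.

**The Levi form.** For a real function $\rho$ put $L(\rho)(v)=-d(d\rho\circ J)(v,Jv)$. For every $J$-holomorphic $f$ we have $\Delta(\rho\circ f)=L(\rho)(f_\xi)$; see [IR]. In any real coordinates
$$L_Z(\rho)(v)=\rho''(v,v)+\rho''(Jv,Jv)+d\rho(R(Z,v)),\tag{1}$$
where $R$ is smooth and independent of $\rho$.

For a real subspace $T$ of a tangent space put $H(T)=T\cap JT$. For a submanifold $Y$ put $H_qY=H(T_qY)$. We call $Y$ a CR manifold if $\dim_{\mathbb C}H_qY$ is constant. A CR manifold is *Levi flat* if the Levi forms of its defining functions vanish on $HY$. This does not imply that $HY$ is integrable.

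**Lemma 2.1.** *Let $q\in E$, let $T\subset T_qM$ be a real subspace, and let $\delta=\dim dr(T)$. Then $\dim_{\mathbb C}H(T)\le n-m+\delta$. If equality holds, then $H_qE\subset T$ and the map $(dr,dr\circ J):H(T)\to dr(T)\times dr(T)$ is onto.*

**Proof.** The kernel of this map is $H(T)\cap H_qE$, and $\dim_{\mathbb C}H_qE=n-m$. ∎

**Wedges.** Let $S$ be a submanifold through $p$ and let $d\ge1$. Let $\Psi(q,\lambda,t)\in M$ be smooth for $q\in S$ near $p$, $\lambda\in\mathbb R^{d-1}$ near $0$, and $0\le t<t_0$. Suppose that $\Psi(q,\lambda,0)=q$ and that the vectors
$$\partial_t\Psi,\quad \partial_{\lambda_1}\partial_t\Psi,\ \dots,\ \partial_{\lambda_{d-1}}\partial_t\Psi\tag{2}$$
at $(p,0,0)$ are linearly independent modulo $T_pS$. We call the image of $\{t>0\}$ a *wedge of order $d$* with edge $S$ at $p$. It contains wedges of all smaller positive orders. A wedge of order $0$ is a neighborhood of $p$ in $S$. Unless stated otherwise, the edge is $E$.

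Choose coordinates $(x,s,u)$ centered at $p$, with $s\in\mathbb R^d$, such that $S=\{s=0,u=0\}$ and $ds$ takes (2) to the standard basis. The function $s\circ\Psi$ is divisible by $t$, so the map
$$(q,\lambda,t)\mapsto (x,\ s_2/s_1,\dots,s_d/s_1,\ s_1)\circ\Psi$$
is smooth up to $t=0$. Its differential at $(p,0,0)$ is invertible. Hence, after shrinking, the wedge is a graph
$$u=G(x,s)\quad\text{over}\quad\Omega=\{|x|<c,\ 0<s_1<c,\ |s_j|<cs_1\ (j\ge2)\}.\tag{3}$$
Moreover $G(x,t,t\lambda)=t\,\widetilde G(x,\lambda,t)$, where $\widetilde G$ is smooth up to $t=0$.

Thus a wedge of order $1$ is the interior of a manifold with boundary $S$. A wedge of order $m$ with edge $E$ is an open wedge in the usual sense.

The *filling order* $o(p)$ is the largest $d$ such that, for every neighborhood $U$ of $p$, the union of the Bishop discs lying in $U$ contains a wedge of order $d$ at $p$.

**Envelopes.** Let $Y$ be a germ of a smooth submanifold of $M$ at $p$. Suppose that $S=Y\cap E$ is a submanifold of codimension $d$ in $Y$ and that $TS=TY\cap TE$ along $S$.

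- $Y$ is a *Levi-flat envelope of order $d$* if it is a Levi-flat CR manifold of CR dimension $n-m+d$.
- $Y$ is a *sectorial envelope of order $d$* if some open subset of $Y$ that is a wedge of order $d$ with edge $S$ at $p$ is a Levi-flat CR manifold of CR dimension $n-m+d$.

An envelope need not contain $E$. The manifold $M$ itself is an envelope of order $m$. For $d=0$ the two notions coincide: both mean a Levi-flat submanifold of $E$ through $p$ with the same CR dimension as $E$.

The condition on the intersection provides coordinates $(x,y,s,u)$ centered at $p$, with $s\in\mathbb R^d$ and $u\in\mathbb R^{m-d}$, in which
$$E=\{s=0,\ u=0\},\qquad Y=\{y=0,\ u=0\}.\tag{4}$$
The manifold $X=\{u=0\}$ contains $E$, so it is generic near $p$ and has CR dimension $n-m+d$. Therefore $HY=HX$ at the points where $Y$ has this CR dimension.

### 2.2. The linearized Bishop equation

Choose coordinates $Z=(z,w)\in\mathbb C^m\times\mathbb C^{n-m}$ in which $p=0$, $J(0)=J_{st}$ and $r=\operatorname{Im}z$. Take them real analytic if $E$ and $J$ are. Let $U=\{|Z|<\varepsilon\}$. Denote by $\mathcal A$ the set of Bishop discs $\overline{\mathbb D}\to U$ of class $C^\infty(\overline{\mathbb D})$, and put $\mathcal A_p=\{f\in\mathcal A:f(1)=p\}$. No bound is imposed on derivatives. In Sections 2 and 3 the constants $C$ are independent of $\varepsilon$ and of the disc.

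Differentiating the equation $f_\eta=J(f)f_\xi$ gives $|\Delta f|\le C|\nabla f|^2$. Hence, for small $\varepsilon$, every $J$-holomorphic disc in $U$ satisfies
$$\Delta|f|^2\ge|\nabla f|^2.\tag{5}$$

Define a $\mathbb C^n$-valued form by $\omega(v)=\operatorname{Im}(Jv)+i\operatorname{Im}v$. It satisfies $\omega\circ J=i\omega$ and is the identity at the origin. We use it to identify each $(T_ZM,J)$ with $\mathbb C^n$. A map $f$ is $J$-holomorphic exactly when $f^*\omega(\partial_{\bar\zeta})=0$.

Let $v$ be a vector field along $f\in\mathcal A$, and put $a=\omega(v)=(a',a'')\in\mathbb C^m\times\mathbb C^{n-m}$. Note that $\operatorname{Im}a=\operatorname{Im}v$, so $dr(v)=\operatorname{Im}a'$. By Cartan's formula, the derivative of $f^*\omega$ in the direction $v$ is $da+d\omega(v,df)$. As in [ST1], the linearized operator therefore has the form
$$D_fa=a_{\bar\zeta}+B_1a+B_2\bar a .$$
Here $B_j=f^*\alpha_j(\partial_{\bar\zeta})$, where $\alpha_1,\alpha_2$ are fixed matrices of complex 1-forms. Second derivatives of $f$ enter $\partial_\zeta B_j$ only through $\Delta f$. Consequently
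$$|B_j|\le C|\nabla f|,\qquad|\partial_\zeta B_j|\le C|\nabla f|^2.\tag{6}$$
For holomorphic $\varphi$ we have $D_{f\circ\varphi}(a\circ\varphi)=\overline{\varphi'}\,(D_fa)\circ\varphi$.

We shall use three real vector spaces of *variations*:
$$V_f=\{a\in C^\infty(\overline{\mathbb D},\mathbb C^n):\ D_fa=0,\ \operatorname{Im}a'|_{b\mathbb D}=0\},$$
$$V_f^0=\{a\in V_f:\ a(1)=0\},\qquad K_f=\{a\in V_f:\ \operatorname{Im}a|_{b\mathbb D}=0\}.$$
For a space $W$ of variations we write $W(\zeta)=\{a(\zeta):a\in W\}$.

### 2.3. Estimates independent of the disc

Put
$$\tau(\zeta)=i\,\frac{1-\zeta}{1+\zeta},\qquad\psi=\arg\tau-\frac\pi2 .$$
Then $\tau(0)=i$ and $\tau(e^{i\theta})=\tan(\theta/2)$. The function $\psi$ is harmonic and $|\psi|<\pi/2$.

Let $d\mu_R=(2\pi)^{-1}\log^+(R/|\zeta|)\,d\xi\,d\eta$, and put $\mu=\mu_1$, $\mu_0=0$. We write $\langle\cdot\rangle_R$ for the mean over $|\zeta|=R$, and set
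$$\|b\|^2=\langle|b|^2\rangle_1,\qquad\|b\|_*^2=\sup_{R<1}\langle|b|^2\rangle_R .$$
For a $J$-holomorphic disc $f$ in $U$ put
$$Q^2=\varepsilon^{-2}|\nabla f|^2+|\nabla\psi|^2,\qquad\mathcal E(b)=|\nabla b|^2+Q^2|b|^2 .$$
The next lemma uses a bounded subharmonic weight. This device is familiar from Carleson measure estimates and from the maximum principle of Jäger and Kaul [JK].

**Lemma 2.2.** *Let $b$ be a bounded vector function, of class $C^2$ in $\mathbb D$ and continuous on $\overline{\mathbb D}\setminus\{\pm1\}$. Suppose that*
$$|\Delta b|\le C_0\,\varepsilon Q\,(|\nabla b|+Q|b|)+\gamma,$$
*where $\gamma\ge0$ is bounded and radial. If $\varepsilon$ is small enough in terms of $C_0$, then*
$$\|b\|_*^2+\int\mathcal E(b)\,d\mu\le C\Big(\|b\|^2+\Big(\int\gamma\,d\mu\Big)^2\Big).$$

**Proof.** Let $\kappa=1/128$ and $\phi=\kappa(\varepsilon^{-2}|f|^2+\psi^2)$. Then $0\le\phi\le1$ and $|\nabla\phi|\le4\kappa Q$. By (5), $\Delta\phi\ge\kappa Q^2$. For $\Phi=(1+\phi)|b|^2$ we obtain
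$$\Delta\Phi\ge\kappa Q^2|b|^2-16\kappa Q|b||\nabla b|+2|\nabla b|^2-4|b||\Delta b|\ge\tfrac1{256}\mathcal E(b)-4|b||\Delta b| .$$
For small $\varepsilon$ this gives $\Delta\Phi\ge\frac1{512}\mathcal E(b)-4\gamma|b|$.

For $0\le R'<R<1$, Green's formula reads
$$\langle\Phi\rangle_R-\langle\Phi\rangle_{R'}=\int\Delta\Phi\,(d\mu_R-d\mu_{R'}),$$
and $0\le\mu_R-\mu_{R'}\le\mu$. Letting $R\to1$ we get
$$\langle|b|^2\rangle_{R'}+\tfrac1{512}\int\mathcal E(b)\,(d\mu-d\mu_{R'})\le2\|b\|^2+4\|b\|_*\int\gamma\,d\mu .$$
Taking the supremum over $R'$ bounds $\|b\|_*$. The case $R'=0$ then bounds the integral. ∎

Below, $b\cdot c=\sum b_jc_j$ is the complex bilinear product.

**Proposition 2.3.** *Let $\varepsilon$ be small, $f\in\mathcal A$ and $a\in C^2(\overline{\mathbb D},\mathbb C^n)$.*

*(a) Suppose that $D_fa=0$ and that $b=\tau^{-j}a$ is bounded, where $j$ is an integer with $|j|\le2$. Then*
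$$\|b\|^2\le4\|\operatorname{Im}b\|^2+2\operatorname{Re}\,(b(0)\cdot b(0)),\qquad\|b\|_*\le C\|b\|.$$

*(b) Suppose that $\operatorname{Im}a|_{b\mathbb D}=0$ and $\operatorname{Re}a(0)=0$. Let $|D_fa|\le\gamma_0$ and $|\partial_\zeta D_fa|\le\gamma_1$, with $\gamma_0,\gamma_1$ bounded and radial. Then $\|a\|_*\le C\beta$, where*
$$\beta=\int\gamma_1\,d\mu+\Big(\int\gamma_0^2\,d\mu\Big)^{1/2}.$$

**Proof.** We treat both cases together, with $\gamma_0=\gamma_1=0$ in (a) and with $j=0$, $b=a$ in (b). We have
$$b_{\bar\zeta}+B_1b+B_2(\bar\tau/\tau)^j\,\bar b=\tau^{-j}D_fa .$$
The factor $(\bar\tau/\tau)^j$ has modulus $1$, and its gradient has length $2|j||\nabla\psi|$. Apply $\partial_\zeta$, and use (6) and $|\nabla f|\le\varepsilon Q$. This yields
$$|b_{\bar\zeta}|\le C\varepsilon Q|b|+\gamma_0,\qquad|\Delta b|\le C\varepsilon Q(|\nabla b|+Q|b|)+4\gamma_1 .$$
By Lemma 2.2, $\|b\|_*^2+\int\mathcal E(b)\,d\mu\le C(\|b\|^2+\beta^2)$.

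Since $\Delta(b\cdot b)=2b\cdot\Delta b+8b_\zeta\cdot b_{\bar\zeta}$, we have
$$|\Delta(b\cdot b)|\le C\big(\varepsilon\,\mathcal E(b)+\gamma_1|b|+\gamma_0|\nabla b|\big).$$
For small $\varepsilon$ it follows that $\int|\Delta(b\cdot b)|\,d\mu\le\frac12\|b\|^2+C\beta^2$. Now $|b|^2=2|\operatorname{Im}b|^2+\operatorname{Re}(b\cdot b)$, so Green's formula gives
$$\|b\|^2\le2\|\operatorname{Im}b\|^2+\operatorname{Re}\,(b(0)\cdot b(0))+\tfrac12\|b\|^2+C\beta^2 .$$
Both statements follow. ∎

### 2.4. Solution of Bishop's equation

Fix $0<\alpha<1$, and let $f\in\mathcal A$ and $l\ge2$. Consider the operator
$$a\mapsto(D_fa,\ \operatorname{Im}a|_{b\mathbb D},\ \operatorname{Re}a(0))\tag{7}$$
from $C^{l,\alpha}(\overline{\mathbb D},\mathbb C^n)$ to $C^{l-1,\alpha}(\overline{\mathbb D},\mathbb C^n)\times C^{l,\alpha}(b\mathbb D,\mathbb R^n)\times\mathbb R^n$. For $B_1=B_2=0$ it is an isomorphism, by the classical solution of the Schwarz problem. In general it is a compact perturbation of that isomorphism, and it is injective by Proposition 2.3(a). So (7) is an isomorphism, and $\dim K_f=n$.

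By Proposition 2.3(a), $\operatorname{Re}(a(0)\cdot a(0))>0$ for every non-zero $a\in K_f$. Thus $K_f(0)$ is totally real of dimension $n$. If such an $a$ vanished at $1$, the same proposition with $j=1$ would give $-\operatorname{Re}(a(0)\cdot a(0))>0$, a contradiction. After a rotation we conclude that
$$\text{evaluation at any point of }b\mathbb D\text{ is an isomorphism }K_f\to\mathbb R^n.\tag{8}$$
Since $\operatorname{Im}a''|_{b\mathbb D}$ can be prescribed freely, $V_f(\zeta)=T_{f(\zeta)}E$ for $\zeta\in b\mathbb D$.

By (7) and (8), the map
$$g\mapsto\big(g^*\omega(\partial_{\bar\zeta}),\ \operatorname{Im}g|_{b\mathbb D},\ \operatorname{Re}g(1)\big)$$
has invertible differential at $f$ in each $C^{l,\alpha}$. It is real analytic if $J$ is. A $J$-holomorphic $g$ of class $C^{2,\alpha}$ with smooth $\operatorname{Im}g|_{b\mathbb D}$ is smooth on $\overline{\mathbb D}$. Indeed, its graph is a pseudoholomorphic disc with boundary on a smooth maximal totally real manifold, and such discs are smooth up to the boundary [MS, Appendix B].

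For $g=(z,w)$ put $\chi(g)=(\operatorname{Im}w|_{b\mathbb D},\operatorname{Re}g(1))$; this is a linear map. The inverse function theorem now gives the following statement, in which neighborhoods are taken in the $C^{2,\alpha}$ topology.

**Theorem 2.4.** *For small $\varepsilon$ and every $f\in\mathcal A$, the map $\chi$ is a bijection from a neighborhood of $f$ in $\mathcal A$ onto a neighborhood of $\chi(f)$ in $C^\infty(b\mathbb D,\mathbb R^{n-m})\times\mathbb R^n$. Its inverse is smooth with respect to each $C^{l,\alpha}$ norm, and real analytic if $E$ and $J$ are. In this chart $\mathcal A_p$ is given by linear equations. The tangent spaces of $\mathcal A$ and $\mathcal A_p$ are $V_f$ and $V_f^0$.*

In particular, $\dim V_f(\zeta)$ and $\dim V_f^0(\zeta)$ are lower semicontinuous in $(f,\zeta)$.

Put $\nu(g)=\frac{d}{dt}\big|_{t=0}r(g(1-t))\in\mathbb R^m$. As in [Tu, ST1], transversal discs produce wedges.

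**Lemma 2.5.** *Let $g_\lambda$, $\lambda\in\mathbb R^{d-1}$, be a smooth local family in $\mathcal A_p$. Suppose that $\nu(g_\lambda)$ and its $d-1$ partial derivatives are linearly independent at $\lambda=0$. Then discs of $\mathcal A$ fill a wedge of order $d$ at $p$.*

**Proof.** Regard $q\in E$ as a constant disc, and define $g_{q,\lambda}$ by $\chi(g_{q,\lambda})=\chi(g_\lambda)+\chi(q)$. Then $g_{q,\lambda}(1)=q$. Take $\Psi(q,\lambda,t)=g_{q,\lambda}(1-t)$. ∎

## 3. Manifolds with a Levi-flat envelope

This section shows that an envelope confines small Bishop discs.

**Theorem 3.1.** *Let $Y$ be a Levi-flat envelope of order $d<m$ at $p$. In the coordinates (4), every Bishop disc in a sufficiently small neighborhood of $p$ lies in the set $\{|u|\le|y|\}$. Consequently $o(p)\le d$.*

For $Y=E$ there are no variables $y$ and $s$. The theorem then says that a Levi-flat generic manifold of any codimension contains its small Bishop discs. For hypersurfaces this was proved in [KS] with pseudoconvex barriers. We use Lemma 2.2 in their place.

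**Proof.** Put $\rho=(u,y)$ and $|v|_u=|du(v)|+|du(Jv)|$. Near $p$ the components of $du$ and $du\circ J$ are independent. Let $\pi$ be the orthogonal projection onto their common kernel, so that $|v-\pi v|\le C|v|_u$.

At points of $Y$ this kernel is $HX=HY$, and both $dy$ and $L(\rho)$ vanish on it. Since $|\rho|$ is comparable to the distance to $Y$, near $p$ we have
$$|dy(v)|\le C(|v|_u+|\rho||v|),\qquad|L(\rho)(v)|\le C|v|\,(|v|_u+|\rho||v|).$$

Let $f$ be a Bishop disc in $U$, and put $b=(b_1,b_2)=(u\circ f,\,y\circ f)$. Then $b_1=0$ on $b\mathbb D$, and
$$|\nabla b_2|\le C(|\nabla b_1|+\varepsilon Q|b|),\qquad|\Delta b|\le C\varepsilon Q(|\nabla b|+Q|b|).$$
Lemma 2.2 gives $\int\mathcal E(b)\,d\mu\le C\|b\|^2$, and hence $\int|b||\Delta b|\,d\mu\le C\varepsilon\|b\|^2$. Green's formula for $|b_1|^2$ yields
$$|b_1(0)|^2+2\int|\nabla b_1|^2d\mu\le C\varepsilon\|b\|^2 .$$
It follows that $\int|\nabla b_2|^2d\mu\le C\varepsilon\|b\|^2$. Green's formula for $|b_2|^2$ now yields
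$$\|b\|^2=\|b_2\|^2\le|b_2(0)|^2+C\varepsilon\|b\|^2 .$$
For small $\varepsilon$ we conclude that $|b_1(0)|\le|b_2(0)|$. Composing $f$ with automorphisms of $\mathbb D$ gives the same inequality at every point.

Suppose that $\Psi$ defines a wedge of order greater than $d$. The vectors $\partial_t\Psi(p,\lambda,0)$ span more than $d$ dimensions modulo $T_pE$. Hence $du(\partial_t\Psi(p,\lambda,0))\ne0$ for some small $\lambda$. Since $y|_E$ is a submersion, there is a smooth curve $q(t)$ in $E$ with $q(0)=p$ and $y(\Psi(q(t),\lambda,t))=0$. Along this curve $u\circ\Psi$ has non-zero derivative at $t=0$. So the wedge contains points with $y=0$ and $u\neq0$, which lie on no Bishop disc in $U$. ∎

## 4. Wedges filled by Bishop discs

We now come to the main result.

**Theorem 4.1.** *Let $E$ be a smooth generic submanifold of codimension $m$ of an almost complex manifold $(M,J)$, and let $U$ be a neighborhood of a point $p\in E$. Then there is an integer $d$, $0\le d\le m$, with the following properties.*

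*(a) Smooth Bishop discs contained in $U$ fill a wedge of order $d$ with edge $E$ at $p$.*

*(b) $E$ has a sectorial envelope of order $d$ at $p$.*

*(c) If $E$ and $J$ are real analytic, then $E$ has a real analytic Levi-flat envelope of order $d$ at $p$.*

Theorems 3.1 and 4.1 together give two exact criteria.

**Corollary 4.2.** *If $E$ and $J$ are real analytic, then $o(p)$ equals the smallest order of a Levi-flat envelope at $p$. In particular, arbitrarily small Bishop discs fill an open wedge at $p$ if and only if there is no Levi-flat envelope of order less than $m$.*

**Corollary 4.3.** *Let $E$ and $J$ be smooth. Arbitrarily small Bishop discs fill a manifold of dimension $\dim E+1$ with boundary $E$ near $p$ if and only if $E$ contains no Levi-flat submanifold of CR dimension $n-m$ through $p$.*

*In particular, if $E$ is a hypersurface, they fill a one-sided neighborhood of $p$ if and only if $E$ is not Levi flat in any neighborhood of $p$ and contains no $J$-complex hypersurface through $p$.*

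For the last statement, note that a submanifold of CR dimension $n-1$ of a hypersurface is either open in it or $J$-complex. A $J$-complex submanifold $\{\rho=0\}$ is Levi flat, because $d\rho\circ J$ restricts to zero on it.

**Corollary 4.4.** *Let $E$ and $J$ be smooth. Then $o(p)$ is at least the smallest order of a sectorial envelope at $p$. In particular:*

*(a) $o(p)$ is at least the dimension of the linear span of $\{L_p(r)(v):v\in H_pE\}$;*

*(b) if $J$ is integrable and $E$ is minimal at $p$, then $o(p)=m$.*

Statement (a) is an almost complex counterpart of the wedge construction of Boggess and Polking [BP], and (b) is the theorem of [Tu].

**Proof of Corollary 4.4.** The first assertion follows from Theorem 4.1. Let $Y$ be a sectorial envelope of order $d$, and use the coordinates (4). By continuity, at points of $S$ near $p$ we have $HX\subset TY$ and $L(u)|_{HX}=0$. Since $HE\subset HX$, the Levi form of the defining map $(s,u)$ of $E$ at $p$ takes values in $\mathbb R^d\times0$. This proves (a).

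By Lemma 2.1, the bundle $HX\cap TE$ along $S$ has rank $2(n-m)+d$. It contains $HE$, and it is the kernel of $du\circ J$ in $TS$. If $J$ is integrable, the forms $d(du\circ J)$ have type $(1,1)$, so they vanish on $HX$ together with $L(u)$. Frobenius' theorem gives a submanifold of $E$ through $p$ of dimension $2(n-m)+d$ and CR dimension $n-m$. Minimality forces $d=m$. ∎

The following example shows that no condition on the CR structure of $E$ alone, or on a fixed finite jet of $J$ along $E$, can replace the criterion of Corollary 4.2. In $\mathbb C^3$ put
$$r_1=\operatorname{Im}z_1-|w|^2,\qquad E=\{r_1=0,\ \operatorname{Im}z_2=0\}.$$
For $J_{st}$, all Bishop discs lie in $\{\operatorname{Im}z_2=0\}$. Now let $l\ge1$, and let $J$ have the $(1,0)$-forms $dz_1$, $dw$ and $dz_2+r_1^{\,l}\,d\bar w$. Then $J-J_{st}=O(r_1^l)$, and $E$ is nowhere minimal. For small $c\in\mathbb C$ the formulas
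$$w=c(\zeta-1),\quad z_1=2i|c|^2(1-\zeta),\quad z_2=\frac{|c|^{2l}}{l+1}\Big(\bar c\,\frac{(1-|\zeta|^2)^{l+1}-1}{\zeta}-c\zeta+2\operatorname{Re}c\Big)$$
define $J$-holomorphic Bishop discs through $0$ with $\nu=\big(2|c|^2,\ \tfrac{2}{l+1}|c|^{2l}\operatorname{Im}c\big)$. Lemma 2.5, applied with $\lambda=\arg c$, shows that $o(0)=2$.

We turn to the proof of Theorem 4.1. We may assume that $U$ is the ball of Section 2, with $\varepsilon$ small and fixed.

### 4.1. Variations of branched covers

For $f\in\mathcal A$ put $F_N(\zeta)=f(\zeta^N)$, where $N$ is always even. These discs belong to $\mathcal A$, so Proposition 2.3 applies to them uniformly in $N$. If $a\in V_f$, then $a(\zeta^N)\in V_{F_N}$. From now on constants may depend on $f$ and on other fixed data, but not on $N$.

**Lemma 4.5.** *Let $a_1,\dots,a_l\in V_f$. Let $h_1,\dots,h_l$ be real smooth functions on $\overline{\mathbb D}$ such that $A_\infty=\sum h_j\,a_j(0)$ is holomorphic. Put*
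$$A_N^0(\zeta)=\sum h_j(\zeta)\,a_j(\zeta^N).$$
*Let $A_N\in V_{F_N}$ be the unique variation with $\operatorname{Im}A_N=\operatorname{Im}A_N^0$ on $b\mathbb D$ and $A_N(1)=A_N^0(1)$. Then $A_N\to A_\infty$ with all derivatives on compact subsets of $\mathbb D$, and*
$$A_N(-1)\to\sum h_j(-1)\,a_j(1).$$

**Proof.** The variation $A_N$ exists and is unique by (7) and (8). Since $A_\infty$ is holomorphic,
$$D_{F_N}A_N^0=\sum(h_j)_{\bar\zeta}\,\big(a_j(\zeta^N)-a_j(0)\big).$$
This function is bounded by $C|\zeta|^N$, and its $\zeta$-derivative is bounded by $CN|\zeta|^{N-1}$.

Let $\widetilde A_N\in V_{F_N}$ have the same imaginary part on $b\mathbb D$, and the same real part at $0$, as $A_N^0$. Since $\int|\zeta|^jd\mu=(j+2)^{-2}$, Proposition 2.3(b) gives
$$\|\widetilde A_N-A_N^0\|_*\le C/N .$$
On compact subsets of $\mathbb D$, the coefficients $B_1,B_2$ of $D_{F_N}$ and the functions $D_{F_N}A_N^0$ and $A_N^0-A_\infty$ tend to zero with all derivatives. By interior elliptic estimates, $\widetilde A_N\to A_\infty$ in the same sense.

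Next we control the values at $\zeta_0=\pm1$. By (8) there is $\kappa_N\in K_f$ with $\kappa_N(1)=\widetilde A_N(\zeta_0)-A_N^0(\zeta_0)$. We claim that $\kappa_N\to0$. Fix a norm $|\cdot|$ on $K_f$, and consider
$$c_N(\zeta)=\widetilde A_N(\zeta)-\sum h_j(\zeta_0)\,a_j(\zeta^N)-\kappa_N(\zeta^N)\ \in V_{F_N}.$$
We have $c_N(\zeta_0)=0$, and $|\operatorname{Im}c_N|\le C|\zeta-\zeta_0|$ on $b\mathbb D$. Put $\tau_0=\tau^{-1}$ if $\zeta_0=1$, and $\tau_0=\tau$ if $\zeta_0=-1$. Proposition 2.3(a) gives
$$\|\tau_0c_N\|_*\le C(1+|c_N(0)|)\le C(1+|\kappa_N|).$$

Take any subsequence along which $(1+|\kappa_N|)^{-1}\to\delta$ and $\kappa_N/(1+|\kappa_N|)\to\kappa\in K_f$. Passing to the limit on each circle $|\zeta|=R<1$, we obtain
$$\big\|\tau_0\,\big(\delta(A_\infty-A_\infty(\zeta_0))-\kappa(0)\big)\big\|_*<\infty .$$
The function $\tau_0(A_\infty-A_\infty(\zeta_0))$ is bounded, while $\|\tau_0\|_*=\infty$. Hence $\kappa(0)=0$, so $\kappa=0$. This proves the claim.

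Finally, $A_N=\widetilde A_N-\kappa_N(\zeta^N)$, where $\kappa_N$ corresponds to $\zeta_0=1$. Both assertions of the lemma follow. ∎

The main special case is the following. Let $a,\tilde a\in V_f$ satisfy $\tilde a(0)=ia(0)$, and take
$$A_N^0=\eta\,a(\zeta^N)+(1-\xi)\,\tilde a(\zeta^N).\tag{9}$$
Then $A_N\in V_{F_N}^0$ and $A_\infty=i(1-\zeta)a(0)$.

### 4.2. Discs of maximal rank and construction of the wedge

Define $d$ by
$$\dim E+d=\max\{\dim V_f(\zeta):\ f\in\mathcal A_p,\ \zeta\in\mathbb D\}.$$
The constant disc shows that $d\ge0$, and clearly $d\le m$. Put $k=m-d$. Let $e$ be the largest value of $\dim V_f^0(\zeta)$ among the pairs $(f,\zeta)$ that attain this maximum. We call a pair *maximal* if it attains both maxima.

By semicontinuity, maximality is an open condition. The automorphisms of $\mathbb D$ fixing $1$ preserve $\mathcal A_p$ and act simply transitively on $\mathbb D$. So we can always move $\zeta$ to $0$.

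Let $(f,0)$ be maximal. The space $V_f(0)$ has codimension $k$ and contains the maximal totally real space $K_f(0)$. Hence
$$P_f=H(V_f(0))$$
has complex dimension $n-k$. Variations of $f$ lift to $F_N$. Therefore $(F_N,0)$ is also maximal, with $V_{F_N}(0)=V_f(0)$ and $V_{F_N}^0(0)=V_f^0(0)$.

**Lemma 4.6.** *(a) If $(f,\zeta)$ is maximal, then $H(V_f^0(\zeta))$ has complex dimension $n-k$.*

*(b) Let $(f_\sigma,\zeta_\sigma)$, $\sigma\in\mathbb R^e$, be a smooth local family of maximal pairs such that $\sigma\mapsto f_\sigma(\zeta_\sigma)$ is an embedding. Then its image $Y$ is a Levi-flat CR manifold of CR dimension $n-k$.*

**Proof.** (a) Assume that $\zeta=0$, and let $v\in P_f$. Choose $a,\tilde a\in V_f$ with $a(0)=v$ and $\tilde a(0)=iv$, and form $A_N$ from (9). Then $A_N(0)\in V_{F_N}^0(0)=V_f^0(0)$, and $A_N(0)\to iv$. Thus $P_f\subset V_f^0(0)\subset V_f(0)$, and $H(V_f^0(0))=P_f$.

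(b) Assume that $\zeta_\sigma=0$. Comparing dimensions, we see that the tangent space of $Y$ at $f_\sigma(0)$ is $V_{f_\sigma}^0(0)$. By (a), $Y$ has CR dimension $n-k$. It suffices to check flatness at $f(0)$, where $f=f_0$.

Take $v\in P_f$ and $A_N$ as in (a). By Theorem 2.4 there is a smooth family $F_{\sigma,t}$ in $\mathcal A_p$ such that $F_{\sigma,0}(\zeta)=f_\sigma(\zeta^N)$ and the $t$-derivative at $(0,0)$ is the variation $A_N$. Consider the map
$$(\sigma,t,\zeta)\mapsto F_{\sigma,t}(\zeta)$$
near the origin. Its partial derivatives lie in $V_{F_{\sigma,t}}^0(\zeta)$. For the derivatives in $\zeta$, this follows from the action of the automorphisms fixing $1$. Since nearby pairs are maximal, the map has rank at most $e$. It already has rank $e$ in $\sigma$. By the constant rank theorem, it takes a neighborhood of the origin into $Y$.

Let $\rho$ be a function vanishing on $Y$. Then $\rho\circ F_{0,t}=0$ near $\zeta=0$, so
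$$L_{F_{0,t}(0)}(\rho)\big(\partial_\xi F_{0,t}(0)\big)=0 .$$
Since $dF_N(0)=0$, we have $\omega(\partial_\xi F_{0,t}(0))=t\,\partial_\xi A_N(0)+O(t^2)$. Dividing by $t^2$ and letting $t\to0$ gives $L_{f(0)}(\rho)(\partial_\xi A_N(0))=0$. As $N\to\infty$, $\partial_\xi A_N(0)\to-iv$. Hence $L_{f(0)}(\rho)$ vanishes on $P_f=H_{f(0)}Y$. ∎

For the rest of the proof we fix a maximal pair $(f,0)$, where $f=(z,w)$. By openness and Theorem 2.4, we may assume that $\operatorname{Im}w|_{b\mathbb D}$ is a trigonometric polynomial.

**Lemma 4.7.** *For large $N$, the differential $d\nu$ has rank at least $d$ on $V_{F_N}^0$.*

**Proof.** Let $K'=\{a\in K_f:a(0)\in P_f\}$. Both $K_f(0)$ and $P_f$ lie in $V_f(0)$, so
$$\dim K'\ge n+2(n-k)-(2n-k)=n-k .$$
For $a\in K'$ choose $\tilde a\in V_f$ with $\tilde a(0)=ia(0)$, depending linearly on $a$. Let $A_N[a]$ be the variation given by (9). It is linear in $a$, so the convergence in Lemma 4.5 is uniform for $|a|\le1$.

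On $b\mathbb D$ we have $\operatorname{Im}A_N[a]=(1-\cos\theta)\operatorname{Im}\tilde a(\zeta^N)$. Therefore
$$|\operatorname{Im}A_N[a]|\le C|a|\,|\tau|^2\quad\text{on }b\mathbb D.\tag{10}$$
In particular, $T_Na=\partial_\theta A_N[a](1)$ belongs to $\mathbb R^n$.

We claim that $T_N$ is injective for large $N$. Otherwise, along a subsequence there are $a_N\in K'$ with $|a_N|=1$, $T_Na_N=0$ and $a_N\to a\ne0$. Put $A=A_N[a_N]$. Since $A(1)=0$, the equation $D_{F_N}A=0$ gives $A_{\bar\zeta}(1)=0$. Together with $\partial_\theta A(1)=0$, this shows that $dA(1)=0$. So $\tau^{-2}A$ is bounded.

By (10) and Proposition 2.3(a) with $j=2$, we have $\|\tau^{-2}A_N[a_N]\|_*\le C$. In the limit,
$$\|\tau^{-2}(1-\zeta)\,a(0)\|_*\le C .$$
This is impossible, because $a(0)\neq0$ and $\tau^{-2}(1-\zeta)$ has a pole at $1$. The claim is proved.

For $A\in V_{F_N}^0$, the equality $A_{\bar\zeta}(1)=0$ gives $\frac{d}{dt}\big|_{t=0}A(1-t)=i\,\partial_\theta A(1)$. Hence $d\nu(A_N[a])$ consists of the first $m$ components of $T_Na$. The rank of $d\nu$ is therefore at least $(n-k)-(n-m)=d$. ∎

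**Proof of Theorem 4.1(a).** If $d=0$, constant discs suffice. If $d\ge1$, Lemma 4.7 provides $g\in\mathcal A_p$ near $F_N$ such that $\nu(g)\ne0$ and $d\nu$ has rank at least $d$ on $V_g^0$. Choose $d-1$ elements of $V_g^0$ whose images under $d\nu$, together with $\nu(g)$, are linearly independent. By Theorem 2.4 they are tangent to a family in $\mathcal A_p$, and Lemma 2.5 applies. ∎

### 4.3. The edge of the envelope

The covers $F_N$ return to $p$ at $\zeta=-1$. We build the envelope from the parts of nearby discs that lie close to this point.

**Lemma 4.8.** *For large $N$ we have $\dim V_{F_N}^0(-1)\ge e-d$.*

**Proof.** Let $W=\{a\in V_f:a(0)=0\}$. The space
$$W+V_f^0=\{a\in V_f:\ a(0)\in V_f^0(0)\}$$
has codimension $\dim E+d-e$ in $V_f$. Evaluation at $1$ maps $V_f$ onto $T_pE$ with kernel $V_f^0$. Hence $\dim W(1)=e-d$.

For $a\in W$ apply Lemma 4.5 to $A_N^0=\frac12(1-\xi)\,a(\zeta^N)$, for which $A_\infty=0$. We get $A_N\in V_{F_N}^0$ with $A_N(-1)\to a(1)$. It remains to let $a(1)$ run through a basis of $W(1)$. ∎

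Fix a large $N$ and put $F=F_{2N}$. For $g=(z,w)\in\mathcal A$ and $0<t<1$ set
$$\Theta_t(g)=\big(\operatorname{Re}z,\ w,\ t^{-1}\operatorname{Im}z\big)(-1+t).$$
These maps are linear in $g$. As $t\to0$ they converge, in operator norm on $\{g\in C^{2,\alpha}:\operatorname{Im}z(-1)=0\}$, to
$$\Theta(g)=(g(-1),\nu^-(g))\in E\times\mathbb R^m,\qquad\nu^-(g)=\tfrac{d}{dt}\big|_{t=0}\,r(g(-1+t)).$$

**Lemma 4.9.** *There are $t_0>0$ and a neighborhood of $F$ in $\mathcal A_p$ such that, for every $g$ in this neighborhood:*

*(a) the pair $(g,-1+t)$ is maximal for $0<t<t_0$;*

*(b) $d\Theta$ has rank $e$ on $V_g^0$;*

*(c) $\dim V_g^0(-1)=e-d$.*

**Proof.** If $A\in V_{F_N}^0$, then $A(\zeta^2)\in V_F^0$ vanishes at $-1$, and $d\nu^-(A(\zeta^2))=2\,d\nu(A)$. By Lemmas 4.7 and 4.8, $d\Theta$ has rank at least $d+(e-d)=e$ on $V_F^0$. Since $V_F(-1)=T_pE$, it has rank at least $\dim E+d$ on $V_F$.

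These lower bounds persist for $d\Theta_t$ at $g$, when $g$ is near $F$ and $t$ is small. For $t>0$ the two ranks equal $\dim V_g^0(-1+t)$ and $\dim V_g(-1+t)$. This proves (a). By semicontinuity in $t$, the rank of $d\Theta$ on $V_g^0$ cannot exceed $e$, which proves (b).

The inequality $\dim V_g^0(-1)\ge e-d$ follows from Lemma 4.8 by semicontinuity. For the opposite inequality, choose an $e$-dimensional subspace of $V_g^0$ on which $d\Theta$ is injective. Write it as $W_0\oplus W_1$, where $W_0$ consists of its elements that vanish at $-1$. By (b), $\dim V_g^0(-1)=\dim W_1$.

Let $a$ run through a basis of $W_1$, and let $b$ run through a basis of $W_0$. As $t\to0$, the $e$ vectors $a(-1+t)$ and $t^{-1}b(-1+t)$ converge to $a(-1)$ and $b_\xi(-1)$. These limits are independent. Indeed, the vectors $a(-1)$ are independent and tangent to $E$, while the vectors $dr(b_\xi(-1))=d\nu^-(b)$ are independent.

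Thus $V_g^0(-1+t)$ converges to a subspace $T\subset T_{g(-1)}M$ with $\dim dr(T)=\dim W_0$. By Lemma 4.6(a) and compactness of the complex Grassmannian, $\dim_{\mathbb C}H(T)\ge n-m+d$. Lemma 2.1 gives $\dim W_0\ge d$, so $\dim W_1\le e-d$. ∎

Choose a family $g_\sigma$, $\sigma\in\mathbb R^e$, in $\mathcal A_p$ such that $g_0=F$ and $\sigma\mapsto\Theta(g_\sigma)$ is an immersion. We take $\chi(g_\sigma)$ affine in $\sigma$. By density, we may also take its first component to be a trigonometric polynomial.

By Lemma 4.9, the map $\sigma\mapsto g_\sigma(-1)$ has constant rank $e-d$ near $0$. Its local image is a submanifold $S\subset E$ through $F(-1)=p$. Change the parameters to $\sigma=(q,y)\in S\times\mathbb R^d$, so that
$$g_{q,y}(-1)=q .$$
Then $y\mapsto\nu^-(g_{p,y})$ is an immersion. If $E$ and $J$ are real analytic, then so are $S$ and this change of parameters.

### 4.4. The case $d=0$

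For small $t>0$, the points $g_q(-1+t)$ with $q\in S$ form an $e$-dimensional manifold $Y_t$. By Lemmas 4.6 and 4.9, $Y_t$ is Levi flat of CR dimension $n-m$. As $t\to0$, the manifolds $Y_t$ converge smoothly to $S$.

Every limit of the spaces $HY_t$ is a complex subspace of dimension $n-m$ of some $T_qS\subset T_qE$, so it equals $H_qE$. Hence $HS=HE|_S$. Passing to the limit in the Levi forms shows that $S$ is Levi flat. Thus $S$ is a Levi-flat envelope of order $0$, and it is real analytic if the data are. This proves (b) and (c) for $d=0$.

### 4.5. The case $d>0$

Choose a small $y_0$ with $\nu^-(g_{p,y_0})\ne0$. Then choose an affine map $\lambda\mapsto y(\lambda)$ on $\mathbb R^{d-1}$, with $y(0)=y_0$, such that $\nu^-(g_{p,y(\lambda)})$ and its $d-1$ partial derivatives are independent at $0$. The map
$$\Psi(q,\lambda,t)=g_{q,y(\lambda)}(-1+t)$$
defines a wedge $Y^+$ of order $d$ with edge $S$. After shrinking, $Y^+$ is a manifold of dimension $e$. By Lemmas 4.6 and 4.9, it is Levi flat of CR dimension $n-k$.

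The images of the vectors (2) under $dr$ are independent. So in the representation (3) of $Y^+$ we may take $s_1,\dots,s_d$ to be linear combinations of the components of $r$. So far, $G$ is known to be smooth up to the edge only in the polar coordinates $(x,\lambda,t)$. Levi flatness removes this singularity.

**Lemma 4.10.** *After shrinking $\Omega$, all partial derivatives of $G$ are bounded on $\Omega$.*

**Proof.** Let $\mathcal R$ be the class of functions on $\Omega$ that become smooth up to $t=0$ after the substitution $s=(t,t\lambda)$. This class is preserved by $\partial_x$ and by composition with smooth functions. We have $G=t\widetilde G$, and
$$\partial_{s_1}=\partial_t-t^{-1}\textstyle\sum_j\lambda_j\partial_{\lambda_j},\qquad\partial_{s_{j+1}}=t^{-1}\partial_{\lambda_j}.$$
Hence $G$ and its gradient $G'$ belong to $\mathcal R$.

Let $j_0$ be the value of the jet $j=(x,s,G,G')$ at $(x,\lambda,t)=0$, and let $T_0$ be the corresponding limit of tangent spaces of $Y^+$. If $\Omega$ is small, then $j$ stays close to $j_0$.

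The space $T_0$ contains $T_pS$ with codimension $d$. Both $ds$ and $dr$ have kernel $T_pS$ on $T_0$. As a limit of tangent spaces of $Y^+$, the space $T_0$ satisfies $\dim_{\mathbb C}H(T_0)\ge n-k$. By Lemma 2.1 equality holds, and $(ds,ds\circ J)$ maps $H(T_0)$ onto $\mathbb R^{2d}$.

Put $\rho=u-G(x,s)$. The components of $d\rho$ and $d\rho\circ J$ are linear forms that depend smoothly on $j$. This system has rank $2k$ at $j_0$ and at the jets of $Y^+$. Select $2k$ of the forms that are independent at $j_0$. For small $\Omega$, their common kernel at points of $Y^+$ is $HY^+$.

The selected forms, together with the components of $ds$ and $ds\circ J$, are independent near $j_0$. So for each $c\in\mathbb R^d$ there is a vector $v$, depending smoothly on $j$ and linearly on $c$, that is annihilated by the selected forms and satisfies
$$ds(v)=c,\qquad ds(Jv)=0 .$$

On $Y^+$ we have $L(\rho)(v)=0$. Expand this identity by (1) in the coordinates $(x,s,u)$. The only term that contains two $s$-derivatives of $G$ is $G_{ss}(c,c)$. Polarizing in $c$, we obtain
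$$\partial_{s_i}\partial_{s_l}G=\Xi_{il}(x,s,G,G',\partial_xG'),\qquad1\le i,l\le d,\tag{11}$$
with smooth functions $\Xi_{il}$.

Consider the smooth functions of $x$, $s$ and finitely many of the quantities $\partial_x^\beta G$, $\partial_x^\beta G'$. They belong to $\mathcal R$. By (11), this collection is preserved by $\partial_s$ as well as by $\partial_x$. So it contains every derivative of $G$. After one further shrinking of $\Omega$, all these functions are bounded. ∎

**Proof of Theorem 4.1(b).** A function with bounded derivatives of all orders on a bounded convex open set extends to a smooth function on the whole space [Wh]. Extend $G$ in this way, and put $Y=\{u=G(x,s)\}$.

By continuity $G(x,0)=0$, so $Y\cap\{s=0\}=S$. Since $s$ vanishes on $E$ and $S\subset E$, we have $Y\cap E=S$ and $TY\cap TE=TS$. The manifold $Y$ contains $Y^+$ as an open subset. Hence it is a sectorial envelope of order $d$. ∎

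### 4.6. The real analytic case

It remains to prove (c) for $d>0$. Take the coordinates $(x,s,u)$ real analytic. We show that the Taylor series of $G$ at the origin converges.

First, the boundary values $g_\sigma(-e^{i\theta})$ are analytic in $(\sigma,\theta)$ near $(0,0)$. To see this we use the well-known parameter trick; compare [An]. In the definition of $\chi$, replace $\operatorname{Re}g(1)$ by $\operatorname{Re}\,\omega_{F(0)}(g(0))$. Since (7) is an isomorphism, this gives another analytic chart at $F$.

In the new chart, the coordinates of the rotated disc $\zeta\mapsto g_\sigma(e^{i\theta}\zeta)$ are analytic in $(\sigma,\theta)$. Indeed, the first coordinate is a rotated trigonometric polynomial of bounded degree, and the second does not depend on $\theta$. Evaluation at $\zeta=-1$ proves the assertion.

In the coordinates $\zeta=-(1-t)e^{i\theta}$, a $J$-holomorphic map satisfies
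$$\partial_tg=(1-t)^{-1}J(g)\,\partial_\theta g .$$
By the Cauchy–Kovalevskaya theorem, this equation has a solution that is analytic in $(\sigma,\theta,t)$ and has the initial values $g_\sigma(-e^{i\theta})$. The equation determines all $t$-derivatives at $t=0$, so this solution agrees with $g_\sigma$ to infinite order there. If $y_0$ was chosen small enough, the Taylor series of $\Psi$ at $(p,0,0)$ therefore converges. By the construction of (3), so does the Taylor series of $G(x,t,t\lambda)$ at the origin.

The substitution $s=(t,t\lambda)$ takes distinct monomials $x^\beta s^\gamma$ to distinct monomials and at most doubles their degrees. Hence the Taylor coefficients of the smooth function $G$ at the origin are bounded by $C^{1+|\beta|+2|\gamma|}$. Its Taylor series thus converges to an analytic function $\widehat G$, and $\widehat G(x,0)=0$. As in Section 4.5, the manifold $\widehat Y=\{u=\widehat G(x,s)\}$ satisfies $\widehat Y\cap E=S$ and $T\widehat Y\cap TE=TS$.

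Finally, consider a graph whose 1-jet is near $j_0$. It is Levi flat of CR dimension $n-k$ exactly when the following two conditions hold:

- all minors of order $2k+1$ of the system $(d\rho,d\rho\circ J)$ vanish;
- $L(\rho)$ vanishes on the common kernel of the $2k$ forms selected in Lemma 4.10.

These conditions are analytic equations in the 2-jet of the graph. The function $G$ satisfies them on $\Omega$, hence to infinite order at the origin. So $\widehat G$ satisfies them to infinite order at the origin, and by analyticity it satisfies them identically. Thus $\widehat Y$ is a real analytic Levi-flat envelope of order $d$. This completes the proof of Theorem 4.1. ∎
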